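\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\title{\bf When the $\hat v$ and $\hat p$ quantizations of a 1-D system with variable mass agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
A particle with position dependent mass can be quantized through its Hamiltonian, with the operator $\hat p$, or through its constant of motion, with the operator $\hat v$. For the harmonic force and a linear mass, the two spectra are known to differ in second order perturbation theory. We determine when they agree for a general restoring force $F$ and a general mass $m$. For analytic data and Weyl ordering, the two lowest levels agree to all orders in $\hbar$ if and only if $m$ is constant or $m(x)=m_0\sqrt{-F(-x)/F(x)}$. In these cases the operators are unitarily equivalent for every $\hbar$. We also find the exact order of the splitting, treat the other orderings, and give a classification without analyticity. For the harmonic oscillator, every smooth nonconstant mass separates the two quantizations.
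\end{abstract}

\section{Introduction}
Systems whose mass depends on position admit several quantum descriptions. Starting from Newton's equation, L\'opez and Mart\'{\i}nez-Prieto [1] obtained a constant of motion $K(x,v)$ and a Hamiltonian $H(x,p)$ for such systems. L\'opez and Reynaga [2] quantized both with Weyl's rule, for the harmonic force and the mass $m_0+m_1x$, and found different levels in formal second order perturbation theory. The same comparison has been made for particular time dependent forces [3,4]. A separate line of work compares different orderings of a single Hamiltonian [5--7]. To our knowledge, it has not been determined for which masses and forces the quantizations of $H$ and $K$ agree.

In this paper we answer this question for restoring forces with a nondegenerate equilibrium. Theorem 1 gives the exact power of $\hbar$ at which the low levels separate. With Weyl's rule, the separation always shows in the ground state or in the first excited state. Theorem 2 shows that for analytic data the only masses giving agreement are the constant one and $m_0\sqrt{-F(-x)/F(x)}$. The latter is nonconstant whenever $F$ is not odd, so a variable mass does not always distinguish the two schemes. This classification holds in the usual two-parameter family of orderings, apart from two values of one parameter. Theorem 3 gives the classification for Weyl's rule and data that are only smooth. It extends the conclusion of [2] to every smooth nonconstant mass, beyond perturbation theory.

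The closest mathematical results concern constant mass. Colin de Verdi\`ere and Guillemin [8] recover the Taylor series of a potential with nonzero cubic term, up to reflection, from the expansions of all its low levels. Colin de Verdi\`ere [9] recovers a potential well from two Bohr--Sommerfeld actions by Abel inversion, and we use his idea in Section 3.4. These results do not settle our problem. After reduction to constant mass, our two operators contain different unknown potentials of order $\hbar^2$, and this is the order at which the asymmetry of the well is read off.

\section{Constant of motion and Hamiltonian}
For the equation $d(m(x)v)/dt=F(x)$, the functions obtained in [1] are
\begin{equation}
K=\frac{m^2(x)v^2}{2m_0}+V(x),\qquad H=\frac{m_0p^2}{2m^2(x)}+V(x),\qquad V(x)=-\frac1{m_0}\int_0^x m(s)F(s)\,ds,
\end{equation}
where $m_0=m(0)$. We work on $I=(-L,L)$, with $0<L\le\infty$, under the following standing assumptions. The functions $m>0$ and $F$ are smooth on the closure of $I$, $xF(x)<0$ for $x\ne0$, and $F'(0)<0$. If $L=\infty$, we also assume that $V\to\infty$ at both ends and that $\ln m$ and its first two derivatives are bounded. We write $V_\infty=\min V(\pm L)$, which may be infinite.

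We choose units with $m_0=1$ and $F'(0)=-1$. If $\ell$ is the unit of length and $\omega$ the frequency of small oscillations, the symbol $\hbar$ then stands for the dimensionless parameter $\hbar/(m_0\omega\ell^2)$. Put $\phi=\ln m$ and write the Taylor series
\begin{equation}
\phi(x)\sim\sum_{i\ge1}\phi_ix^i,\qquad V(x)\sim\frac{x^2}{2}+\sum_{i\ge1}V_ix^{i+2}.
\end{equation}
Let $k$ be the least even index with $\phi_k\ne0$, $j$ the least odd index with $\phi_j\neq0$, and $l$ the least odd index with $V_l\ne0$. Each is $\infty$ if there is no such index. The comparison will be governed by
\begin{equation}
d=\min(k,\,j+l)\in\{2,4,6,\dots,\infty\}.
\end{equation}
If $F$ is odd, then $V'(x)+V'(-x)=-F(x)\,[m(x)-m(-x)]$, and therefore
\begin{equation}\label{oddF}
l=j,\qquad\hbox{with}\quad V_j=\phi_j/(j+2)\quad\hbox{when } j<\infty .
\end{equation}

We define the {\it mirror mass} of the force $F$ by
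\begin{equation}
m_F(x)=\sqrt{-F(-x)/F(x)}.
\end{equation}
It is smooth and positive, $m_F(0)=1$, and $m_F\equiv1$ exactly when $F$ is odd. Moreover,
\begin{equation}\label{mirror}
m=m_F\quad\Longleftrightarrow\quad \phi\ \hbox{is odd and}\ V\ \hbox{is even}.
\end{equation}
Indeed, the conditions on the right read $m(x)m(-x)=1$ and $m(x)F(x)=-m(-x)F(-x)$. Eliminating $m(-x)$ gives $m=m_F$, and $m_F$ satisfies both.

\section{Quantization}
For a positive function $g(x)$, we consider the orderings
\begin{equation}\label{ord}
\widehat{gp^2}=-\hbar^2\Bigl(\partial_x\,g\,\partial_x+\lambda g''+\nu\frac{g'^2}{g}\Bigr),\qquad\lambda,\nu\in\mathbb R .
\end{equation}
Weyl's rule, used in [2], is $(\lambda,\nu)=(1/4,0)$, and the Born--Jordan rule is $(1/3,0)$. The von Roos ordering [5] with outer mass exponents $\alpha_1,\alpha_3$ has $\lambda=-(\alpha_1+\alpha_3)/2$ and $\nu=-\alpha_1\alpha_3$. We use the same ordering for $H$ and for $K$. In our units $\hat v=\hat p=-i\hbar\partial_x$, so
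\begin{equation}
\widehat K=\tfrac12\,\widehat{e^{2\phi}p^2}+V,\qquad \widehat H=\tfrac12\,\widehat{e^{-2\phi}p^2}+V.
\end{equation}
Thus $\widehat H$ is obtained from $\widehat K$ by changing the sign of $\phi$ while keeping $V$ fixed.

Both operators are defined by their quadratic forms on $\{\psi\in H^1_0(I):V^{1/2}\psi\in L^2\}$. Their spectra consist of simple eigenvalues $E_{H,n}$ and $E_{K,n}$, listed increasingly for $n=0,1,\dots$. They are therefore unitarily equivalent exactly when
\begin{equation}
\Delta E_n=E_{H,n}-E_{K,n}
\end{equation}
vanishes for all $n$. The forms are analytic families of type (B) in $\hbar>0$ [10, Ch.~VII], so each $\Delta E_n$ is real analytic on $0<\hbar<\infty$. By the identity theorem, we have the following fact.
\begin{quote}
(A) If $\widehat H$ and $\widehat K$ are inequivalent for all sufficiently small $\hbar$, then each interval $(0,\hbar_1]$ contains at most finitely many $\hbar$ at which they are equivalent.
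\end{quote}

The unitary change of variables $dy=e^{-\phi}dx$, $\psi=e^{-\phi/2}\chi$ turns $-\partial_xe^{2\phi}\partial_x$ into $-\partial_y^2+\phi_{yy}/2+\phi_y^2/4$. For $g=e^{2\phi}$ one has $g''=2\phi_{yy}+2\phi_y^2$ and $g'^2/g=4\phi_y^2$. Hence $\widehat K$ becomes
\begin{equation}\label{liou}
-\frac{\hbar^2}{2}\partial_y^2+U(y)+\hbar^2Q(y),\qquad U(y)=V(x(y)),\qquad Q=a\phi_{yy}+b\phi_y^2,
\end{equation}
where $Q$ is bounded and
\begin{equation}
a=\tfrac14-\lambda,\qquad b=\tfrac18-\lambda-2\nu .
\end{equation}
The same formulas hold for $\widehat H$ with $-\phi$ in place of $\phi$.

\subsection{Eigenvalues near the bottom of the well}
Put $\epsilon=\sqrt\hbar$ and $x=\epsilon z$. Then $\widehat K/\hbar$ is a formal perturbation of $h_0=(-\partial_z^2+z^2)/2$, in which the data occur only through $\epsilon^i\phi_i$ and $\epsilon^iV_i$. Rayleigh--Schr\"odinger theory gives, for fixed $n$,
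\begin{equation}\label{RS}
E_{K,n}\sim\hbar\Bigl(n+\tfrac12+\sum_{i\ge1}\epsilon^ie_{n,i}\Bigr).
\end{equation}
Here $e_{n,i}$ is a universal polynomial in the $\phi_r$ and $V_r$. It is homogeneous of weight $i$ if $\phi_r$ and $V_r$ are given weight $r$. The symmetry $(z,\epsilon)\mapsto(-z,-\epsilon)$ shows that $e_{n,i}=0$ for odd $i$.

The series (\ref{RS}) is a true asymptotic expansion. Indeed, the harmonic approximation [11], applied to (\ref{liou}), gives $E_{K,n}=\hbar(n+1/2)+o(\hbar)$. A truncation of the formal eigenfunction is a polynomial times a Gaussian. Multiplied by a fixed cutoff in $x$, it solves the eigenvalue equation up to any prescribed power of $\hbar$. The spectral theorem places an eigenvalue within that distance of the truncated series, and this eigenvalue can only be $E_{K,n}$.

The expansion of $\Delta E_n$ is $-2$ times the part of (\ref{RS}) that has odd degree in $\phi$. Consider a monomial in this part. Its weight is even, so it has an even number of factors with odd index. If it contains no $\phi_r$ with $r$ even, it contains an odd number of factors $\phi_r$ with $r$ odd, and hence also a factor $V_s$ with $s$ odd. Every nonvanishing monomial therefore has weight at least $d$. At weight $d$ the only possibilities are $\phi_d$ and, when $j+l=d$, the product $\phi_jV_l$. It follows that $\Delta E_n=O(\hbar^\infty)$ if $d=\infty$, and otherwise
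\begin{equation}\label{split}
\Delta E_n=c_n\hbar^{1+d/2}+O(\hbar^{2+d/2}),\qquad c_n=-2\bigl[\phi_dX(n)+\phi_jV_l\,Y(n)\bigr].
\end{equation}
Here $X(n)$ and $Y(n)$ are the coefficients of these two monomials in $e_{n,d}$. The term with $Y$ is present only if $j+l=d$.

We now compute $X$ and $Y$. Let $|n\rangle$ be the real normalized eigenfunctions of $h_0$. For real symmetric operators $A,B$, the mixed second order coefficient is
\begin{equation}
C_n(A,B)=2\sum_{n'\ne n}\frac{\langle n|A|n'\rangle\langle n'|B|n\rangle}{n-n'}.
\end{equation}
The term of $\widehat K/\hbar$ linear in $\epsilon^i\phi_i$ is $T_i=-\partial_zz^i\partial_z-\lambda i(i-1)z^{i-2}$. The operator contains no product $\phi_rV_s$. Hence $X(n)=\langle n|T_d|n\rangle$ and $Y(n)=C_n(T_j,z^{l+2})$.

Put $\Phi=z^{i+1}/(i+1)$ and let $R=\Phi\,\partial_z+\Phi'/2$, which is antisymmetric. A direct calculation gives $[h_0,R]=-\partial_z\Phi'\partial_z-\Phi'''/4-z\Phi$. Thus
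\begin{equation}
T_i=[h_0,R]+\frac{z^{i+2}}{i+1}+a\,i(i-1)z^{i-2}.
\end{equation}
The commutator has zero diagonal elements, and for a polynomial $B(z)$,
\[
C_n([h_0,R],B)=2\langle n|RB|n\rangle=\langle n|[R,B]|n\rangle=\langle n|\Phi B'|n\rangle .
\]
With the notation $M_q(n)=\langle n|z^q|n\rangle$ and $C_{q,r}(n)=C_n(z^q,z^r)$, we obtain
\begin{subequations}\label{XY}
\begin{equation}
X=\frac{M_{d+2}}{d+1}+a\,d(d-1)M_{d-2}
\end{equation}
and
\begin{equation}
Y=\frac{(l+2)M_{d+2}+C_{j+2,l+2}}{j+1}+a\,j(j-1)\,C_{j-2,l+2},
\end{equation}
\end{subequations}
where the last term is absent for $j=1$.

\subsection{Exact order of the difference $\Delta E_n$}
We must decide whether the two terms in $c_n$ can cancel. To handle all $j,l$ and $n$ together, we use thermal averages as generating functions. For a polynomially bounded sequence $Z(n)$ and $\beta>0$, set
\begin{equation}
\overline Z(\sigma)=(1-e^{-\beta})\sum_{n\ge0}e^{-\beta n}Z(n),\qquad \sigma=\tfrac12\coth(\beta/2).
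\end{equation}
The function $\overline Z$ determines the sequence $Z$.

By Wick's theorem at finite temperature [12], the thermal correlations of $z(\tau)=e^{\tau h_0}ze^{-\tau h_0}$ are Gaussian. The variance is $\sigma$, and the covariance of $z(\tau)$ and $z(0)$ is $\sigma\rho(\tau)$, where
\[
\rho(\tau)=\frac{\cosh(\beta/2-\tau)}{\cosh(\beta/2)},\qquad 0\le\tau\le\beta .
\]
In particular, $\overline{M_q}=(q-1)!!\,\sigma^{q/2}$ for even $q$, with $(-1)!!=1$. Let $\Gamma_{q,r}(\rho)$ be the mean of $\xi^q\eta^r$ for standard Gaussian variables $\xi,\eta$ with correlation $\rho$. Then
\begin{equation}\label{wick}
(1-e^{-\beta})\sum_{n,n'}e^{-\beta n+\tau(n-n')}\langle n|z^q|n'\rangle\langle n'|z^r|n\rangle=\sigma^{(q+r)/2}\,\Gamma_{q,r}(\rho(\tau)).
\end{equation}

Let $q$ and $r$ be odd. The coefficient of $\rho^i$ in $\Gamma_{q,r}$ counts the pairings with $i$ mixed pairs. Hence $\Gamma_{q,r}(\rho)=\rho\,\gamma_{q,r}(\rho^2)$, where $\gamma_{q,r}$ is a polynomial of degree $(\min(q,r)-1)/2$ with positive coefficients. Integrate (\ref{wick}) over $0\le\tau\le\beta$. On the left, the diagonal terms vanish by parity, and symmetry in $n,n'$ gives $-\overline{C_{q,r}}$. On the right, substitute $t=\sinh(\beta/2-\tau)/\sinh(\beta/2)$, so that $|dt|=2\sigma\rho\,d\tau$. The result is
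\begin{equation}\label{Cbar}
\overline{C_{q,r}}=-\sigma^{(q+r)/2-1}\int_0^1\gamma_{q,r}\Bigl(1-\frac{1-t^2}{4\sigma^2}\Bigr)dt .
\end{equation}

\medskip\noindent{\it The two lowest levels for $\lambda=1/4$.}
Write $d=2N$. Since $\sigma=\frac12+e^{-\beta}+O(e^{-2\beta})$, we have $\overline Z(\frac12)=Z(0)$ and $\overline Z\,'(\frac12)=Z(1)-Z(0)$. Consequently,
\begin{equation}
Z(1)-(d+3)Z(0)=2^{-N-1}\frac{d}{d\sigma}\bigl(\sigma^{-N-1}\overline Z\bigr)\Big|_{\sigma=1/2}.
\end{equation}
Here $a=0$, and $\sigma^{-N-1}\overline{M_{d+2}}$ is constant. Equations (\ref{XY}) and (\ref{Cbar}) therefore give
\begin{subequations}\label{two}
\begin{equation}
X(1)-(d+3)X(0)=0,\qquad X(0)>0,
\end{equation}
and
\begin{equation}
Y(1)-(d+3)Y(0)=-\frac{2^{1-N}}{j+1}\int_0^1(1-t^2)\,\gamma_{j+2,l+2}'(t^2)\,dt<0 .
\end{equation}
\end{subequations}
The last inequality is strict because $\gamma_{j+2,l+2}$ has positive coefficients and degree at least one.

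\medskip\noindent{\it All levels for arbitrary $\lambda$.}
The pairing formula gives $\Gamma_{q,r}(1)=(q+r-1)!!$ and $\Gamma_{q,r}'=qr\,\Gamma_{q-1,r-1}$. At $\rho=1$ we also have $\Gamma=\gamma$, $\Gamma'=\gamma+2\gamma'$ and $\Gamma''=6\gamma'+4\gamma''$. For $q+r\ge4$ it follows that
\begin{align*}
\gamma_{q,r}(1)&=(q+r-1)!!,\\
\gamma_{q,r}'(1)&=\tfrac12(q-1)(r-1)(q+r-3)!!,\\
\gamma_{q,r}''(1)&=\tfrac14(q-1)(r-1)(q-3)(r-3)(q+r-5)!!.
\end{align*}
The integral in (\ref{Cbar}) is a polynomial in $\sigma^{-2}$ of the same degree as $\gamma$. It begins with $\gamma(1)-\gamma'(1)/(6\sigma^2)+\gamma''(1)/(60\sigma^4)$. We insert this in (\ref{XY}) and, when $d=j+l$, use $d(d+1)-j(j-1)=(l+1)(d+j)$. This yields
\begin{equation}\label{lead}
\sigma^{-N-1}\overline X=(d-1)!!\,(1+ad\,\sigma^{-2}),\qquad \sigma^{-N-1}\overline Y=-(d+1)!!+O(\sigma^{-2}),
\end{equation}
and
\begin{align}
\sigma^{-N-1}\bigl[\overline Y+(d+1)\overline X\bigr]
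&=\frac{(l+1)(d-1)!!}{12\,\sigma^2}\bigl[d+1+12a(d+j)\bigr]\nonumber\\
&\quad-\frac{(j-1)(l+1)(d-3)!!}{240\,\sigma^4}\bigl[(l-1)(d-1)-20a\,j(j-3)\bigr]+O(\sigma^{-6}).\label{comb}
\end{align}
These formulas decide the question of cancellation.

\begin{theorem}
Let $d<\infty$. For each fixed $n$, $\Delta E_n=c_n\hbar^{1+d/2}+O(\hbar^{2+d/2})$, with $c_n$ given by {\rm(\ref{split})} and {\rm(\ref{XY})}.
\begin{enumerate}
\item[(i)] If $\lambda=1/4$, in particular for Weyl's rule, then $c_0$ and $c_1$ are not both zero.
\item[(ii)] For an arbitrary ordering {\rm(\ref{ord})}, all the $c_n$ vanish if and only if $k=j+l$, $\phi_k=(k+1)\phi_jV_l$, and
\[
\hbox{either}\quad\lambda=\tfrac13,\ j=1,\qquad\hbox{or}\quad\lambda=\tfrac{13}{42},\ (j,l)=(3,1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $j+l=d$, then $c_1-(d+3)c_0\ne0$ by (\ref{two}). Otherwise $k=d$ and $c_0=-2\phi_kX(0)\ne0$.

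(ii) By (\ref{lead}), the $c_n$ can all vanish only if $k=j+l$ and $\phi_k=(k+1)\phi_jV_l$. In that case $c_n=-2\phi_jV_l[Y(n)+(d+1)X(n)]$, so we must find when (\ref{comb}) vanishes identically. Its first term forces
\[
a=-\frac{d+1}{12(d+j)}<0 .
\]
For $j=1$ this means $a=-1/12$, that is, $\lambda=1/3$. For $j\ge3$, the second bracket in (\ref{comb}) is a sum of two nonnegative terms. It vanishes only if $(j,l)=(3,1)$, and then $a=-5/84$, that is, $\lambda=13/42$. Conversely, in both cases $\gamma_{j+2,l+2}$ has degree one, and $\gamma_{j-2,l+2}$ is absent or constant. Then (\ref{comb}) consists of its first term alone, which is zero.
\end{proof}

\subsection{Analytic masses and forces}
If $m\equiv1$, then $\widehat H=\widehat K$. If $m=m_F$, then (\ref{mirror}) shows that the reflection $\psi(x)\mapsto\psi(-x)$ carries $\widehat H$ to $\widehat K$, for every ordering and every $\hbar$.

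Conversely, let $m$ and $F$ be real analytic on $I$, and suppose $d=\infty$. Then $k=\infty$, so $\phi$ is odd. Moreover, either $j=\infty$, in which case $\phi\equiv0$, or $l=\infty$, in which case $V$ is even and $m=m_F$ by (\ref{mirror}). Every other analytic mass thus has $d<\infty$, and Theorem 1 applies to it. For odd $F$, the case $(j,l)=(3,1)$ is excluded by (\ref{oddF}). Together with (A), this proves the following classification.

\begin{theorem}
Let $m$ and $F$ be real analytic, and let $\lambda\notin\{1/3,13/42\}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta E_n=O(\hbar^\infty)$ for every $n$;
\item[(b)] $m\equiv1$ or $m=m_F$;
\item[(c)] $\widehat H$ and $\widehat K$ are unitarily equivalent for every $\hbar>0$.
\end{enumerate}
If they fail, the operators are equivalent for at most finitely many $\hbar$ in each interval $(0,\hbar_1]$. For $\lambda=1/4$ it suffices to assume (a) for $n=0,1$. For odd $F$ the value $\lambda=13/42$ is also allowed.
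\end{theorem}

For example, take $L<\infty$ and the Morse force $F=e^{-2x}-e^{-x}$. Then $m_F=e^{3x/2}$, and the corresponding potential is $V=4[\cosh(x/2)-1]$. With Weyl's rule, this is the only nonconstant analytic mass for which the two quantizations are equivalent for all $\hbar$.

\subsection{Eigenvalues in an energy interval}
The low level expansions see only the Taylor series of a smooth mass. To drop analyticity we use the levels in a fixed energy interval. In this subsection $\lambda=1/4$, so that $Q=b\phi_y^2$.

We use the second order Bohr--Sommerfeld rule [13,14] in the following form. The levels of (\ref{liou}) in a compact subinterval of $(0,V_\infty)$ are, up to a uniform error $O(\hbar^3)$, the solutions of
\begin{equation}\label{BS}
S_0(E)+\hbar^2S_2(E)=2\pi\hbar\bigl(n+\tfrac12\bigr).
\end{equation}
The integer $n$ is the number of zeros of the eigenfunction, and hence its label. The actions are given by $S_0(0)=0$ and
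\begin{equation}
S_0'(E)=\oint dt,\qquad S_2(E)=-\frac1{24}\frac{d}{dE}\oint U_{yy}\,dt-\oint Q\,dt,
\end{equation}
where the integrals run over one period of the classical motion in the potential $U$ at energy $E$.

For $0<u<V_\infty$, let $x_-(u)<0<x_+(u)$ be the solutions of $V(x)=u$. A subscript $\pm$ denotes evaluation at $x_\pm(u)$, and a dot denotes $d/du$. The values of $|U_y|$ at these points are
\begin{equation}
A_\pm=|F_\pm|\quad\hbox{for }\widehat H,\qquad B_\pm=m_\pm^2|F_\pm|\quad\hbox{for }\widehat K .
\end{equation}
Define
\begin{equation}
D_\pm=B_\pm-A_\pm,\qquad D=D_++D_-,\qquad \Sigma=A_++A_-,\qquad G=\dot\phi_+^2D_++\dot\phi_-^2D_- .
\end{equation}

We need the behaviour of these functions as $u\to0$. The function $s=\operatorname{sign}(x)\sqrt{2V}$ is a smooth coordinate, and $W(s)=-F\,(m^2-1)$ is smooth and $O(s^2)$. We have $D_\pm=\pm W(\pm\sqrt{2u})$, so $D=W(s)-W(-s)$ is an odd smooth function of order $s^3$. Therefore
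\begin{equation}\label{est}
D_\pm=O(u),\qquad D=O(u^{3/2}),\qquad \dot D=O(u^{1/2}),\qquad \ddot D,\ \dot\phi_\pm,\ \dot\Sigma=O(u^{-1/2}).
\end{equation}
Also, both $\Sigma$ and $\Sigma+D$ are bounded below by a positive multiple of $u^{1/2}$ near zero.

Let $\mathcal A[h](E)=\sqrt2\int_0^Eh(u)(E-u)^{-1/2}du$. This Abel transform is injective, since $\mathcal A^2[h](E)=2\pi\int_0^Eh$. For a function $f$ of position, $\oint f\,dt=\mathcal A[\sum_\pm f_\pm/|U_y|_\pm]$. On each branch, $U_{yy}/|U_y|=d|U_y|/du$ and $\phi_y^2/|U_y|=\dot\phi^2|U_y|$. By (\ref{est}), $\frac{d}{dE}\mathcal A[\dot D]=\mathcal A[\ddot D]$. Hence
\begin{subequations}\label{acts}
\begin{equation}
(S_0^K-S_0^H)'=\mathcal A\bigl[B_+^{-1}+B_-^{-1}-A_+^{-1}-A_-^{-1}\bigr]
\end{equation}
and
\begin{equation}
S_2^K-S_2^H=-\tfrac1{24}\,\mathcal A\bigl[\ddot D+24\,b\,G\bigr].
\end{equation}
\end{subequations}

Suppose now that both actions agree on an interval $(0,E_*)$. On that interval,
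\begin{equation}\label{sys}
\frac1{A_+}+\frac1{A_-}=\frac1{B_+}+\frac1{B_-},\qquad \ddot D=-24\,b\,G .
\end{equation}
The first equation makes the second one homogeneous in $D$. To see this, put $\theta=\phi_++\phi_-$. The first equation gives
\begin{equation}\label{theta}
e^{2\theta}=\frac{B_+B_-}{A_+A_-}=\frac{B_++B_-}{A_++A_-}=1+\frac D\Sigma,\qquad\hbox{so that}\quad \dot\theta=\frac{\dot D-D\dot\Sigma/\Sigma}{2(\Sigma+D)}.
\end{equation}
On the other hand, we have the identity
\begin{equation}\label{G}
G=\tfrac12(\dot\phi_+^2+\dot\phi_-^2)\,D+\tfrac12\,\dot\theta\,(\dot\phi_+-\dot\phi_-)(D_+-D_-).
\end{equation}
By (\ref{est}), on each interval $(0,u_1]$ with $u_1<E_*$ we get
\begin{equation}
|\ddot D(u)|\le C\Bigl(|\dot D(u)|+\frac{|D(u)|}{u}\Bigr)\le2C\sup_{[0,u]}|\dot D| .
\end{equation}
Since $D(0)=\dot D(0)=0$, Gronwall's inequality gives $D\equiv0$. By (\ref{theta}), the pairs $(A_+,A_-)$ and $(B_+,B_-)$ then have the same sum and the same product. So at each energy either $B_\pm=A_\pm$ or $B_\pm=A_\mp$. In terms of the mass,
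\begin{equation}\label{alt}
\hbox{either}\quad m_+=m_-=1,\qquad\hbox{or}\quad m_+^2=-\frac{F_-}{F_+}\ \ \hbox{and}\ \ m_-^2=-\frac{F_+}{F_-}.
\end{equation}

Conversely, suppose (\ref{alt}) holds for every $u\in(0,E_*)$. Then the first equation in (\ref{sys}) holds, and $D\equiv\theta\equiv0$. By (\ref{G}) we have $G\equiv0$, and by (\ref{acts}) both actions agree.

For a compact interval $J$ of positive length, write $\delta_J(\hbar)=\max\{|\Delta E_n|:E_{H,n}\in J\}$. We can now state the smooth classification.

\begin{theorem}
Let $\lambda=1/4$ and $0<E_*\le V_\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\liminf_{\hbar\to0}\hbar^{-2}\delta_J(\hbar)=0$ for every $J\subset(0,E_*)$;
\item[(b)] the alternative {\rm(\ref{alt})} holds for every $u\in(0,E_*)$;
\item[(c)] $\delta_J(\hbar)=O(\hbar^3)$ for every $J\subset(0,E_*)$.
\end{enumerate}
If $F$ is odd, they hold if and only if $m=1$ on $\{V<E_*\}$.
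\end{theorem}

\begin{proof}
Assume (a), and let $E$ be interior to $J$. Along a sequence $\hbar\to0$ with $\delta_J=o(\hbar^2)$, choose levels $E_{H,n}\to E$. Subtracting the two rules (\ref{BS}) gives
\[
(S_0^K-S_0^H)(E_{H,n})+\hbar^2(S_2^K-S_2^H)(E_{H,n})=o(\hbar^2).
\]
Since $E$ is arbitrary, this first gives $S_0^K=S_0^H$ on $(0,E_*)$, and then $S_2^K=S_2^H$. We showed above that these two equalities are equivalent to (b). They imply (c), by (\ref{BS}) and $S_0'>0$. Clearly (c) implies (a).

Now let $F$ be odd and assume (b). Put $w=x_++x_-$ and $f=-F$. Then $w(0)=0$ and
\[
\dot w=\frac1{m_+A_+}-\frac1{m_-A_-}.
\]
In the second case of (\ref{alt}) this is zero. In the first case it equals $1/f(x_+)-1/f(-x_-)$. Since $f$ is increasing near zero, $w\dot w\le0$ for small $u$ in both cases, and so $w=0$ there. On compact subintervals of $(0,E_*)$ both cases give $|\dot w|\le C|w|$. Hence $w\equiv0$ and $A_+=A_-$, and both cases of (\ref{alt}) reduce to $m_\pm=1$. The converse is immediate.
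\end{proof}

For smooth data, both cases of (\ref{alt}) can be needed in one system. Take $L>2$ and a nonzero odd $\phi$ supported in $|x|<1$. Let $V$ be a single well that is even on $|x|\le2$ but not beyond, and set $F=-V'/m$. The second case then holds at low energies and the first at high energies. A similar construction for potentials appears in [9].

\subsection{The harmonic oscillator}
Apply Theorem 3 with $E_*=V_\infty$. If $F$ is odd and $m=1$ on $\{V<V_\infty\}$, this interval is symmetric and reaches an end of $I$, so it equals $I$. Using (A), we obtain the following extension of [2].

\begin{corollary}
Let the force be harmonic, or more generally odd, and use Weyl's rule. For every smooth nonconstant mass there are an interval $J$ and a constant $c>0$ such that $\delta_J(\hbar)\ge c\hbar^2$ for all small $\hbar$. The two quantizations are unitarily equivalent for at most finitely many $\hbar$ in each interval $(0,\hbar_1]$.
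\end{corollary}

To compare directly with [2], take the harmonic force and $m=m_0+m_1x+m_2x^2+\cdots$. In our units, $\phi_1=m_1$, $\phi_2=m_2-m_1^2/2$ and $V_1=m_1/3$. At weight two we have $M_4=\frac32(n^2+n+\frac12)$ and $X=M_4/3+2a$, while (\ref{comb}) gives $Y+3X=\frac12+6a$. Restoring the units, we find
\begin{equation}\label{harm}
\Delta E_n=\frac{\hbar^2}{m_0^3}\Bigl[\bigl(\tfrac32m_1^2-m_0m_2\bigr)\bigl(n^2+n+\tfrac32-4\lambda\bigr)-\tfrac43(1-3\lambda)\,m_1^2\Bigr]+O(\hbar^3).
\end{equation}
For $\lambda=1/4$ and $m_2=0$, the leading term is $m_1^2\hbar^2(18n^2+18n+5)/(12m_0^3)$. This agrees with the term of order $m_1^2$ in the formula for $\Delta E_n$ in [2].

The force $F=-x$ with Weyl's rule also shows that Theorems 1 and 3 are sharp.

\medskip\noindent{\it One level is not enough in Theorem 1(i).}
Fix $n$ and the odd coefficients of $\phi$, with $\phi_1\ne0$, so that $d=2$. Each $V_r$ is a polynomial in $\phi_1,\dots,\phi_r$, and every monomial of $\Delta E_n$ contains a factor $\phi_r$. For even $i$, the coefficient of $\hbar^{1+i/2}$ in $\Delta E_n$ is therefore $-2\phi_iM_{i+2}(n)/(i+1)$ plus a polynomial in $\phi_1,\dots,\phi_{i-1}$. Since $M_{i+2}(n)>0$, we can choose $\phi_2,\phi_4,\dots$ successively so that all these coefficients vanish. By Borel's lemma, some smooth compactly supported $\phi$ has this Taylor series. It gives $\Delta E_n=O(\hbar^\infty)$ for the chosen $n$.

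\medskip\noindent{\it Agreement up to $O(\hbar^2)$ is not enough in Theorem 3.}
Take $m=(1-\kappa x)^{-1/2}$ with $0<|\kappa|L<1$. Then $B_\pm^{-1}-A_\pm^{-1}=\mp\kappa$, so $S_0^K=S_0^H$ by (\ref{acts}). Thus $\delta_J=O(\hbar^2)$ for every $J\subset(0,V_\infty)$, although the mass is not constant.

\section{Conclusions}
We have classified the masses for which the $\hat p$ and $\hat v$ quantizations agree semiclassically under Weyl's rule. For analytic data they are the constant mass and the mirror mass $m_0\sqrt{-F(-x)/F(x)}$. The two lowest levels decide the question, and when they agree to all orders the operators are exactly equivalent. For smooth data the same alternative holds energy by energy. For the harmonic oscillator the mirror mass is constant, so the difference found in [2] for a linear mass occurs for every nonconstant one.

Some questions are not settled here. For $\lambda=1/3$ and $\lambda=13/42$, Theorem 1(ii) identifies the data for which the leading splitting cancels, but we have not shown that a later term always survives. For the harmonic force and an analytic mass, this leaves only the case $\lambda=1/3$ with $2m_0m_2=3m_1^2\ne0$. Theorem 3 is proved only for $\lambda=1/4$. We also do not know whether the isolated values of $\hbar$ allowed by (A) actually occur.

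\bigskip\noindent{\bf References}
\begin{enumerate}
\item G.V. L\'opez and C. Mart\'{\i}nez-Prieto, {\it About one-dimensional conservative systems with position depending mass}, J. Mod. Phys., {\bf 5}, (2014), 900; arXiv:1404.2650.
\item G.V. L\'opez and E.M. Reynaga, {\it Quantization of the 1-D harmonic oscillator with variable mass using the operators $\hat v$ and $\hat p$}, arXiv:1609.08383, (2016).
\item G. L\'opez, {\it Quantization of a one-dimensional time-dependent periodic system with Hamiltonian and constants of motion approaches}, arXiv:quant-ph/0608149, (2006).
\item G. L\'opez and O. Bravo, {\it Quantization of the 1-D forced harmonic oscillator in the space $(x,v)$}, arXiv:2005.00344, (2020).
\item O. von Roos, Phys. Rev. B, {\bf 27}, (1983), 7547.
\item A. Trabelsi, F. Madouri, A. Merdaci and A. Almatar, {\it Classification scheme for kinetic energy operators with position-dependent mass}, arXiv:1302.3963, (2013).
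\item A. Boumali and A. Makhlouf, {\it Deformed space and position-dependent mass: ordering ambiguity, exact solutions, and the scope of the dual-field map}, arXiv:2606.12444, (2026).
\item Y. Colin de Verdi\`ere and V. Guillemin, {\it A semi-classical inverse problem I: Taylor expansions}, arXiv:0802.1605, (2008).
\item Y. Colin de Verdi\`ere, {\it A semi-classical inverse problem II: reconstruction of the potential}, arXiv:0802.1643, (2008).
\item T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, (1976).
\item B. Simon, {\it Semiclassical analysis of low lying eigenvalues I}, Ann. Inst. H. Poincar\'e A, {\bf 38}, (1983), 295.
\item A.L. Fetter and J.D. Walecka, {\it Quantum Theory of Many-Particle Systems}, McGraw-Hill, (1971).
\item B. Helffer and D. Robert, {\it Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique}, Ann. Inst. H. Poincar\'e Phys. Th\'eor., {\bf 41}, (1984), 291.
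\item Y. Colin de Verdi\`ere, {\it Bohr--Sommerfeld rules to all orders}, Ann. Henri Poincar\'e, {\bf 6}, (2005), 925.
\end{enumerate}
\end{document}
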